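\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist{topsep=4pt,itemsep=2pt,parsep=0pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title{Closed Congruences and Absolutely Closed Semilattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the absolutely $H$-closed topological semilattices among those whose principal ideals are uniform, linear, or $k_\omega$-spaces. This class includes all $\sigma$-compact locally compact semilattices and all semilattices with uniformly continuous multiplication. The criterion is that every centered family of classes of closed congruences has a common point. For uniform semilattices, $H$-closedness, absolute $H$-closedness and completeness coincide. The main step in the $k_\omega$ case is a construction of homomorphisms into compact semilattices. It also shows that every $k_\omega$-semilattice admits a continuous injective homomorphism into a compact one. For general separable metrizable semilattices, both directions of the criterion fail.
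\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

By Raikov's theorem, a topological group is closed in every Hausdorff topological group containing it exactly when it is complete in its two-sided uniformity. Stepp \cite{S69,S75} began the search for a comparable description of semigroups and semilattices. He introduced what are now called $H$-closed and absolutely $H$-closed semigroups. The former are closed in all Hausdorff extensions, and the latter have closed images under all continuous homomorphisms.

For semilattices, exact descriptions have been available in two cases. A discrete semilattice has either property if and only if its chains are finite, by results of Stepp \cite{S75} and of Banakh and Bardyla \cite{BB19}. Gutik and Repov\v{s} \cite{GR08} settled the linearly ordered case. In general the two properties differ, as Bardyla and Gutik showed \cite{BG12}.

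Beyond these cases, the theory has produced sufficient conditions. Banakh and Bardyla proved that complete topological semilattices are absolutely $H$-closed, and that completeness characterizes the hereditary form of this property \cite{BB19}. Osipov and Kazachenko \cite{OK} recently extended the sufficiency to semitopological targets by means of idempotent ultrafilters. Completeness is not necessary, even for chains. In search of the right condition, Banakh and Bardyla \cite{BBc} introduced the weaker notions of $s$-completeness and $c$-completeness, which are sufficient under additional hypotheses.

We give a necessary and sufficient condition. Call a topological semilattice \emph{congruence-compact} if every centered family of classes of closed congruences has nonempty intersection. This is modeled on the linear compactness of modules. For abstract algebras the corresponding notion is studied in \cite{BHN}. We prove that absolute $H$-closedness is equivalent to congruence-compactness whenever each principal ideal is uniform, linear, or a $k_\omega$-space (Theorem~\ref{thm:main}). This covers the two known cases. It also covers all $\sigma$-compact locally compact semilattices, all trees, and all subsemilattices of compact semilattices or of locally solid vector lattices.

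More is true in the two principal new cases. A uniform semilattice is $H$-closed if and only if it is complete (Theorem~\ref{thm:uniform}). This is an exact analogue of Raikov's theorem and a converse to the theorem of Osipov and Kazachenko. A $k_\omega$-semilattice is absolutely $H$-closed as soon as its images in compact metrizable semilattices are closed (Theorem~\ref{thm:komega}).

We do not characterize absolute $H$-closedness for arbitrary topological semilattices, and we show that our criterion does not extend to all of them. The examples also show that $c$-completeness is not necessary for absolute $H$-closedness and that $s$-completeness is not sufficient.

Section~\ref{sec:main} proves the characterization. Section~\ref{sec:examples} contains the examples.

\section{Absolutely closed semilattices}\label{sec:main}

Semilattices are nonempty and are ordered by $x\le y\iff xy=x$. For a subset $A$, we write $\up A$ and $\dn A$ for the upper and lower sets generated by $A$. The sets $\dn a$ are the \emph{principal ideals}. A \emph{topological semilattice} is always Hausdorff and has jointly continuous multiplication. A \emph{semitopological} one has continuous shifts $x\mapsto ax$ and is not assumed Hausdorff. A semilattice with a topology is \emph{complete} if every nonempty chain $C$ has an infimum and a supremum, both lying in $\cl C$.

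A topological semilattice $X$ is \emph{$H$-closed} if it is closed in every topological semilattice containing it as a topological subsemilattice. It is \emph{absolutely $H$-closed} if every continuous homomorphism from $X$ to a topological semilattice has closed image. Allowing Hausdorff topological semigroups as targets changes nothing, since the closure of the image is a semilattice.

\begin{question}[see \cite{S75,BBc}]\label{q:main}
Which topological semilattices are absolutely $H$-closed?
\end{question}

Theorem~\ref{thm:main} answers this question for the class described in the introduction. We use the following results.

\begin{theorem}[Osipov and Kazachenko \cite{OK}]\label{thm:OK}\
\begin{enumerate}[label=\textup{(\alph*)}]
\item On a complete semitopological semilattice, each idempotent ultrafilter has a limit.
\item If a semilattice is complete in some topology, then its image under any continuous homomorphism into a Hausdorff semitopological semilattice is closed.
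\end{enumerate}
\end{theorem}

For jointly continuous targets, part (b) is due to Banakh and Bardyla \cite{BB19}.

By a \emph{directed set} we mean a nonempty up-directed or down-directed subset, taken with its direction and regarded as a net. Its \emph{order limit} is its supremum or infimum, respectively, when this exists. In a complete semilattice every directed set converges to its order limit \cite[Section~2]{BB}.

The following facts about topological semilattices are standard \cite{GHK,BBc}. The order is closed. Hence the limit of a convergent directed set is its order limit, and $\up K$ and $\dn K$ are closed for compact $K$. The set $\up O$ is open for open $O$, and the closure of a lower set is a lower set. Compact topological semilattices are complete.

\subsection{Closed congruences}

A congruence on a topological semilattice $X$ is \emph{closed} if it is closed in $X\times X$. The word \emph{class} will always mean a class of a closed congruence. Every class is a closed subsemilattice. Nonempty fibres of continuous homomorphisms to topological semilattices are classes; in particular, so are the sets $\up a=\{x:ax=a\}$. A nonempty closed lower set $I$ is a class of the congruence $\Delta_X\cup(I\times I)$.

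The least-element argument in the next proof comes from \cite{BBw}.

\begin{lemma}\label{lem:order}
A topological semilattice is congruence-compact if and only if every directed set has an order limit and every class contains the order limits of its directed subsets.
\end{lemma}

\begin{proof}
Suppose that $X$ is congruence-compact, and let $D$ be up-directed. Consider the sets $\up d$ for $d\in D$, the sets $\dn u$ for the upper bounds $u$ of $D$, and all classes containing $D$. They form a centered family of classes. A common point is the supremum of $D$ and lies in every class containing $D$. Down-directed sets are treated dually.

Conversely, let $\mathcal C$ be a centered family of classes. For nonempty finite $\mathcal A\subseteq\mathcal C$, the set $\bigcap\mathcal A$ is a subsemilattice, hence down-directed. By assumption it has a least element $m_{\mathcal A}$. These elements form an up-directed set. For each $C\in\mathcal C$, those with $C\in\mathcal A$ form a cofinal subset contained in $C$. So the supremum of the $m_{\mathcal A}$ belongs to $\bigcap\mathcal C$.
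\end{proof}

Consider the following condition on $X$:
\begin{equation}\label{eq:S}\tag{S}
\begin{gathered}
\text{every up-directed set $D$ has a supremum in $\cl{\dn D}$, and}\\
\text{every down-directed set $D$ has an infimum in $\cl{\up D}$.}
\end{gathered}
\end{equation}
It holds in complete semilattices. It implies $s$-completeness, which in \cite{BBc} means the first line for chains and the second for subsemilattices.

\begin{lemma}\label{lem:S}
Condition \eqref{eq:S} implies congruence-compactness. For linear topological semilattices, \eqref{eq:S}, congruence-compactness and absolute $H$-closedness are equivalent.
\end{lemma}

\begin{proof}
The class of $c$ under a closed congruence $\theta$ is the intersection of the closed lower set $\{x:xc\mathrel\theta x\}$ and the closed upper set $\{x:xc\mathrel\theta c\}$. Under \eqref{eq:S}, both sets contain the order limits of their directed subsets, so Lemma~\ref{lem:order} applies.

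In a linear semilattice, $U=\cl{\up D}$ is an upper set and $\Delta_X\cup(U\times U)$ is a closed congruence. Thus $\cl{\up D}$ and $\cl{\dn D}$ are both classes, and congruence-compactness implies \eqref{eq:S}. The equivalence of \eqref{eq:S} with absolute $H$-closedness for linear semilattices is the theorem of Gutik and Repov\v{s} \cite{GR08}, in the form stated in \cite[Theorem~1.3]{BBc}.
\end{proof}

\begin{lemma}\label{lem:local}
A topological semilattice is congruence-compact if and only if all its principal ideals are congruence-compact and all its up-directed subsets are bounded above.
\end{lemma}

\begin{proof}
A closed congruence on $\dn a$ pulls back to $X$ along $x\mapsto ax$. So every class of $\dn a$ is the intersection of the class $\dn a$ with another class of $X$. Together with Lemma~\ref{lem:order}, this proves necessity.

For sufficiency, note that every directed set has a tail in some $\dn u$. Its order limit in $\dn u$ is also its order limit in $X$. For infima this is clear. For suprema it follows because $uv$ is an upper bound in $\dn u$ whenever $v$ is an upper bound in $X$. Closed congruences restrict to closed congruences on $\dn u$, so Lemma~\ref{lem:order} completes the proof.
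\end{proof}

\subsection{Uniform semilattices}

A topological semilattice $X$ is \emph{uniform} if its topology is induced by a uniformity for which multiplication is uniformly continuous. Discrete and compact semilattices are uniform, as are locally solid vector lattices under $\wedge$. Subsemilattices of uniform semilattices are uniform.

Let $\mathcal D$ be the family of bounded continuous pseudometrics $\rho$ on $X$ such that
\begin{equation}\label{eq:subinv}
\rho(ax,ax')\le\rho(x,x')\qquad(a,x,x'\in X).
\end{equation}
This family is closed under finite maxima. If $X$ is uniform, then $\mathcal D$ generates its topology. Indeed, a bounded uniformly continuous pseudometric $\rho$ is dominated by the member $\max\{\rho(x,x'),\sup_a\rho(ax,ax')\}$ of $\mathcal D$. From \eqref{eq:subinv} we obtain
\begin{gather}
\rho(xz,x'z')\le\rho(x,x')+\rho(z,z'),\label{eq:sum}\\
x\le x'\le x''\ \Longrightarrow\ \rho(x,x')=\rho(xx',x''x')\le\rho(x,x'').\label{eq:between}
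\end{gather}

\begin{proposition}\label{prop:extension}
Let $C$ be a nonempty chain in a uniform semilattice $X$, directed either upward or downward. Then $C$ converges in some topological semilattice containing $X$ as a topological subsemilattice.
\end{proposition}

\begin{proof}
Write $e\succeq c$ if $e$ is at least as late as $c$ in the chosen direction. Let $\mathcal N$ consist of the constant nets in $X$ indexed by $C$ and the nets $(ac)_{c\in C}$, where $a\in X$ or $a$ is a formal identity. It is a semilattice under pointwise multiplication. Identify $X$ with the constant nets. Extend each $\rho\in\mathcal D$ by
\[
\rho(u,v)=\limsup_c\rho(u_c,v_c).
\]
Then \eqref{eq:subinv} and \eqref{eq:sum} remain valid. For $u\in\mathcal N$, $c\in C$ and $\varepsilon>0$, put
\begin{gather*}
T_c(u)=\{u\}\cup\{u_e:e\succeq c\},\\
N(u;\rho,\varepsilon,c)=\{v\in\mathcal N:\rho(v,w)<\varepsilon\text{ for some }w\in T_c(u)\}.
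\end{gather*}

These sets are open neighbourhood bases of a topology on $\mathcal N$. To see this, let $\rho(v,w)<\varepsilon-\delta$ with $w\in T_c(u)$ and $\delta>0$. Choose $c'\succeq c$ such that $\rho(v_e,w_e)<\varepsilon-\delta$ for all $e\succeq c'$. Each such $w_e$ belongs to $T_c(u)$. Hence $N(v;\rho,\delta,c')\subseteq N(u;\rho,\varepsilon,c)$.

Next, every member of $T_c(u)T_c(v)$ eventually agrees, as a net, with a member of $T_c(uv)$. This is immediate if $u$ or $v$ is constant. Otherwise $u_ev_f=(uv)_{ef}$, where $ef\in\{e,f\}$. The net $uv_f$ eventually agrees with $uv$ if $C$ is directed downward, and with the constant $(uv)_f$ if $C$ is directed upward. The case of $u_ev$ is symmetric. By \eqref{eq:sum},
\[
N(u;\rho,\varepsilon,c)\,N(v;\rho,\varepsilon,c)\subseteq N(uv;\rho,2\varepsilon,c),
\]
so multiplication is continuous.

Suppose that $u$ and $v$ have no disjoint neighbourhoods. Then, for all $\rho$, $\varepsilon$ and $c$, there are $e,f\succeq c$ with
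\begin{equation}\label{eq:close}
\rho(u_e,v_f)<\varepsilon.
\end{equation}
We claim that $\rho(u,v)=0$ for every $\rho\in\mathcal D$. This is clear if both nets are constant. If only one is constant, its value is a cluster point of the other, which is monotone. By \eqref{eq:between}, a monotone net converges to any of its cluster points. Finally, let $u=(ac)_c$ and $v=(a'c)_c$. If $C$ is directed downward, multiplying \eqref{eq:close} by any $g\succeq e,f$ gives $\rho(ag,a'g)<\varepsilon$. If $C$ is directed upward, multiplying it by $c$ gives $\rho(ac,a'c)<\varepsilon$. The claim follows in both cases.

The relation ``$\rho(u,v)=0$ for all $\rho\in\mathcal D$'' is a congruence, and every open set is saturated under it. By the claim, the quotient $Y$ is Hausdorff, and so is a topological semilattice. For $x\in X$, the set $N(x;\rho,\varepsilon,c)\cap X$ is an ordinary $\rho$-ball. Thus $X$ embeds in $Y$. By construction, $C$ converges to the point represented by $(c)_{c\in C}$.
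\end{proof}

\begin{theorem}\label{thm:uniform}
For a uniform semilattice $X$, the following conditions are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $X$ is complete;
\item all continuous homomorphic images of $X$ in Hausdorff semitopological semilattices are closed;
\item $X$ is absolutely $H$-closed;
\item $X$ is $H$-closed;
\item $X$ is congruence-compact.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:OK}(b) gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3)$\Rightarrow$(4) is trivial. If $X$ is $H$-closed, then by Proposition~\ref{prop:extension} every nonempty chain converges in $X$ in both directions. This gives (4)$\Rightarrow$(1). Lemma~\ref{lem:S} gives (1)$\Rightarrow$(5).

Assume (5), and fix $\rho\in\mathcal D$. Let $D$ be down-directed, with infimum $b$. By \eqref{eq:subinv}, the limit
\[
\rho_D(x,x')=\lim_{e\in D}\rho(xe,x'e)
\]
exists and defines a member of $\mathcal D$ with $\rho_D\le\rho$. Its zero set is a closed congruence, and $D$ lies in one of its classes. By Lemma~\ref{lem:order}, so does $b$. For $d\in D$, this says that $0=\rho_D(b,d)=\lim_e\rho(b,e)$. Thus $D$ converges to $b$.

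Now let $D$ be up-directed, with supremum $s$. Since $\cl{\dn D}$ is a class, it contains $s$. Given $\varepsilon>0$, choose $a\in\dn D$ with $\rho(a,s)<\varepsilon$. For every $d\in D$ above $a$, \eqref{eq:between} gives $\rho(a,d)<\varepsilon$, so $\rho(d,s)<2\varepsilon$. Hence $D$ converges to $s$, and $X$ is complete.
\end{proof}

For example, the positive part of the unit ball of a Banach lattice is $H$-closed under $\wedge$ exactly when every norm-bounded increasing sequence converges, that is, when the lattice is a KB-space.

\subsection{Homomorphisms into compact semilattices}

A Hausdorff space is a \emph{$k_\omega$-space} if it is the union of an increasing sequence of compact sets $X_n$ such that a subset is closed whenever its trace on every $X_n$ is closed. Every $\sigma$-compact locally compact space has this property. The following proposition lets us replace an arbitrary target by a compact one.

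\begin{proposition}\label{prop:compact}
Let $Y$ be a topological semilattice. For $n<\omega$, let $K_n,E_n,F_n$ be compact subsets of $Y$ with $E_n\cap\dn F_n=\varnothing$. Let $T\subseteq Y$ and $y\in\cl T$. Then there are a compact metrizable topological semilattice $S$ and a homomorphism $f:Y\to S$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $f$ is continuous on every $K_n$;
\item $f(E_n)\cap f(F_n)=\varnothing$ for every $n$;
\item $f(y)\in\cl{f(T)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct a countable family of upper sets by finite approximations. Functions defined from these sets, as in Urysohn's lemma, will be the coordinates of $f$.

\smallskip
\emph{Step 1: finite approximations.}
A \emph{rule} is a triple $(s,e,R)$, where $s\in\mathbb Q$, $e\in\{1,2\}$, and $R$ is a finite set of rationals greater than $s$. A family $(Z_s)$ of subsets of $Y$ \emph{obeys} this rule if
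\[
Z_s^e\subseteq\bigcup_{r\in R}Z_r,\qquad\text{where }Z^1=Z,\ Z^2=\{zz':z,z'\in Z\}.
\]
A \emph{state} consists of a finite set $P\subseteq\mathbb Q$, finitely many rules with indices in $P$, and, for each $s\in P$, a compact set $A_s$ and an open upper set $O_s\supseteq A_s$. Both families $(A_s)$ and $(O_s)$ must obey all the rules. We write $s\prec t$ if $(s,1,\{t\})$ is one of the rules. States will be modified only by adding indices and rules, enlarging the sets $A_s$, and shrinking the sets $O_s$. Two operations are available.

\begin{itemize}
\item[(G)] If $C\subseteq O_t$ is compact, we can arrange that $C\subseteq A_t$, changing only sets $A_s$ with $s\ge t$.
\item[(H)] If $W\supseteq A_t$ is an open upper set, we can arrange that $O_t\subseteq W$, changing only sets $O_s$ with $s\le t$.
\end{itemize}

For (G), add $C$ to $A_t$ and run through the indices $s\ge t$ in increasing order. For each rule $(s,e,R)$, the compact set $A_s^e$ is covered by the open sets $O_r$, $r\in R$. Write it as a union of compact pieces contained in the respective $O_r$, and add these pieces to the respective $A_r$. Since $r>s$, no rule already treated is disturbed.

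For (H), intersect $O_t$ with $W$ and run through the indices $s<t$ in decreasing order. For each rule $(s,e,R)$, we have $A_s^e\subseteq\bigcup_{r\in R}O_r$. By compactness, some open $V\supseteq A_s$ satisfies $V^e\subseteq\bigcup_{r\in R}O_r$. The same is true of $\up V$, because the union is an upper set. Intersect $O_s$ with $\up V$.

\smallskip
\emph{Step 2: the construction.}
Starting from the empty state, we carry out the following countably many tasks, each scheduled infinitely often. A task concerning a pair $s,t$ is skipped if $s\prec t$ does not currently hold.

\begin{enumerate}[label=(\alph*)]
\item Given $n$, add new indices $s\prec t$ with $A_s=A_t=E_n$ and $O_s=O_t=Y\setminus\dn F_n$.

\item Given $s\prec t$, add a new index $r\in(s,t)$ with $A_r=A_s$ and $O_r=O_s$, and add the rules $s\prec r\prec t$.

\item Given $s\prec t$, cover $A_s$ by finitely many open upper sets $W_i$ with $W_i^2\subseteq O_t$. This is possible because $aa=a\in O_t$ for $a\in A_s$. Write $A_s=\bigcup_iC_i$ with compact $C_i\subseteq W_i$. Use (G) to put $\bigcup_iC_i^2$ in $A_t$, and (H) to make $O_s\subseteq\bigcup_iW_i$. Neither $A_s$ nor $O_t$ changes. Add new indices $r_i<r_i'$ in $(s,t)$, with compact set $C_i$ and open set $W_i$ at both. Add the rule $(s,1,\{r_i\}_i)$ and, for each $i$, the rules $r_i\prec r_i'$ and $(r_i',2,\{t\})$.

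\item Given $s\prec t$ and $n$, choose a relatively open $N\subseteq K_n$ with
\[
K_n\cap\up A_s\subseteq N\subseteq\cl N\subseteq O_t.
\]
Use (G) to put $\cl N$ in $A_t$; this does not change $A_s$. Then use (H) to make $O_s\subseteq Y\setminus\dn(K_n\setminus N)$.

\item Put $P^+=\{s\in P:y\in O_s\}$, and use (G) to put $y$ in $A_s$ for all $s\in P^+$. For $s\notin P^+$, the compact set $A_s\times\{y\}$ misses the closed order. Hence some open upper set containing $A_s$ misses a neighbourhood of $y$. Using (H), we obtain an open $V\ni y$ that misses all $O_s$ with $s\notin P^+$. We still have $y\in A_s\subseteq O_s$ for $s\in P^+$. Choose $z\in T\cap V\cap\bigcap_{s\in P^+}O_s$, and use (G) to put $z$ in $A_s$ for all $s\in P^+$.
\end{enumerate}

From now on, $P$ and $\prec$ refer to the union of all stages. For $s\in P$, let $U_s$ be the upper set generated by all successive values of $A_s$. It is contained in every value of $O_s$, and the family $(U_s)$ obeys every rule. In particular, $s\prec t$ implies $U_s\subseteq U_t$. The five tasks give the following properties.

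\begin{enumerate}[label=(\Alph*)]
\item For every $n$, there are $s\prec t$ with $E_n\subseteq U_s$ and $U_t\cap F_n=\varnothing$.
\item If $s\prec t$, then $s\prec r\prec t$ for some $r$.
\item If $s\prec t$, there are finitely many pairs $r_i\prec r_i'$ with $U_s\subseteq\bigcup_iU_{r_i}$ and $U_{r_i'}^2\subseteq U_t$.
\item If $s\prec t$ and $n<\omega$, some relatively open $N\subseteq K_n$ satisfies $U_s\cap K_n\subseteq N\subseteq\cl N\subseteq U_t$.
\item There is a sequence $(z_k)$ in $T$ such that, for each $s\in P$, we have $z_k\in U_s\iff y\in U_s$ for all large $k$.
\end{enumerate}

\smallskip
\emph{Step 3: the coordinate functions.}
Call $q<q'$ in $[0,1]$ \emph{adjacent at level $m$} if they are consecutive multiples of $2^{-m}$. Fix $s\prec t$. By (B), we can choose indices $\sigma(q)$ for dyadic $q\in[0,1]$ such that $\sigma(1)=s$, $\sigma(0)=t$, and $\sigma(q')\prec\sigma(q)$ whenever $q<q'$ are adjacent at some level. Define
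\[
\varphi_{s,t}(x)=\sup\{q:x\in U_{\sigma(q)}\},\qquad\sup\varnothing=0.
\]
The function $\varphi=\varphi_{s,t}$ equals $1$ on $U_s$ and vanishes outside $U_t$. Moreover,
\[
\varphi(x)>q\ \Longrightarrow\ x\in U_{\sigma(q)}\ \Longrightarrow\ \varphi(x)\ge q.
\]

Given $n$ and adjacent $q<q'$, let $N$ be supplied by (D) for $\sigma(q')\prec\sigma(q)$. If $x\in K_n$ and $\varphi(x)>q'$, then $N$ is a relative neighbourhood of $x$ on which $\varphi\ge q$. If $\varphi(x)<q$, then $K_n\setminus\cl N$ is a relative neighbourhood of $x$ on which $\varphi\le q'$. Every open subinterval of $[0,1]$ contains an adjacent pair, so $\varphi$ is continuous on $K_n$.

Let $\Phi$ be the countable family of the functions $\varphi_{s,t}$. Define $f:Y\to[0,1]^\Phi$ by $f(x)=(\varphi(x))_{\varphi\in\Phi}$, and put $S=\cl{f(Y)}$. We have proved (i). Property (A) gives (ii). Property (E) gives $f(z_k)\to f(y)$, and hence (iii).

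\smallskip
\emph{Step 4: multiplication on $S$.}
Fix $\varphi\in\Phi$, with its indices $\sigma(q)$, and fix $m$. For each pair $q<q'$ adjacent at level $m$, apply (C) to $\sigma(q')\prec\sigma(q)$. Let $\Psi\subseteq\Phi$ be the finite set of all the resulting functions $\varphi_{r_i,r_i'}$. Suppose that
\begin{equation}\label{eq:near}
|\psi(x)-\psi(z)|<1\quad\text{and}\quad|\psi(x')-\psi(z')|<1\qquad(\psi\in\Psi).
\end{equation}
If $xx'\in U_{\sigma(q')}$, then $xx'$ lies in one of the corresponding upper sets $U_{r_i}$. So do $x$ and $x'$. Thus $\varphi_{r_i,r_i'}$ equals $1$ at $x$ and $x'$, and is positive at $z$ and $z'$. It follows that $z,z'\in U_{r_i'}$, and so $zz'\in U_{\sigma(q)}$. This shows that $\varphi(zz')\ge\varphi(xx')-2^{1-m}$. By symmetry, \eqref{eq:near} implies
\[
|\varphi(xx')-\varphi(zz')|\le2^{1-m}.
\]
Consequently, $f(x)f(x')=f(xx')$ is a well-defined, uniformly continuous operation on $f(Y)$. It extends continuously to $S$, and the semilattice identities persist by density.
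\end{proof}

\begin{corollary}\label{cor:kernel}
Let $X$ be a topological semilattice that is a $k_\omega$-space. Every closed congruence $\theta$ on $X$ is the kernel of a continuous homomorphism into a compact topological semilattice. In particular, $X$ admits a continuous injective homomorphism into a compact topological semilattice.
\end{corollary}

\begin{proof}
We first recall the argument of Lawson and Madison \cite{LM} that $Q=X/\theta$ is a topological semilattice. The space $Q$ is the inductive limit of the compact Hausdorff spaces $Q_n=X_n/\theta$. It is therefore a $k_\omega$-space, and $Q\times Q$ is the inductive limit of the spaces $Q_n\times Q_n$ \cite{FT}. Multiplication is continuous on $Q_n\times Q_n$ because $X_n\times X_n\to Q_n\times Q_n$ is a quotient map.

For $a\not\le b$ in $Q$, apply Proposition~\ref{prop:compact} with $Y=T=Q$, $K_n=Q_n$, $E_n=\{a\}$ and $F_n=\{b\}$. The resulting homomorphism is continuous on $Q$ and separates $a$ from $b$. The diagonal product of these homomorphisms is injective. Compose it with $X\to Q$.
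\end{proof}

\begin{theorem}\label{thm:komega}
For a topological semilattice $X$ that is a $k_\omega$-space, the following conditions are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $X$ is absolutely $H$-closed;
\item every continuous homomorphism from $X$ to a compact metrizable topological semilattice has closed image;
\item $X$ is congruence-compact.
\end{enumerate}
If they hold, then $X$ is a compact topological semilattice in some coarser topology.
\end{theorem}

\begin{proof}
(2)$\Rightarrow$(1). Let $h:X\to Y$ be a continuous homomorphism to a topological semilattice, and suppose that $y\in\cl{h(X)}\setminus h(X)$. The compact set $K_n=h(X_n)$ is covered by the open sets $Y\setminus\dn y$ and $Y\setminus\up y$. Write it as a union of compact sets $K_n'\subseteq Y\setminus\dn y$ and $K_n''\subseteq Y\setminus\up y$. Apply Proposition~\ref{prop:compact} with $T=h(X)$, listing all the pairs $(K_n',\{y\})$ and $(\{y\},K_n'')$ as the pairs $(E_n,F_n)$. By (i), the homomorphism $f\circ h$ is continuous. By (ii) and (iii), the point $f(y)$ lies in the closure of its image but not in the image. This contradicts (2).

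(1)$\Rightarrow$(3). For each closed congruence $\theta$, take a homomorphism $g_\theta$ with kernel $\theta$ from Corollary~\ref{cor:kernel}. Their diagonal product $g$ is an injective continuous homomorphism into a compact semilattice. By (1), $g(X)$ is compact. Transfer its topology to $X$. This gives a coarser compact topology in which every class is closed, proving both (3) and the final assertion.

(3)$\Rightarrow$(2). Let $f:X\to S$ be a continuous homomorphism to a compact topological semilattice, and let $C\subseteq f(X)$ be a nonempty chain. Its supremum $s$ and infimum $i$ in $S$ belong to $\cl C$. For $z\in S$, the sets $f^{-1}(\up z)$ and $f^{-1}(\dn z)$ are classes whenever they are nonempty. The first is a fibre of $x\mapsto f(x)z$, and the second is a closed lower set. The families
\[
\{f^{-1}(\up c):c\in C\}\cup\{f^{-1}(\dn s)\},\qquad
\{f^{-1}(\dn c):c\in C\}\cup\{f^{-1}(\up i)\}
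\]
are centered. Their common points are mapped to $s$ and $i$, respectively. Hence $f(X)$ is complete in the subspace topology, and it is closed by Theorem~\ref{thm:OK}(b).
\end{proof}

Equivalently, a $k_\omega$-semilattice is absolutely $H$-closed if and only if it maps onto its Bohr compactification.

\subsection{Passage from principal ideals}

The remaining step uses idempotent ultrafilters in the manner of \cite{OK}.

\begin{proposition}\label{prop:glue}
Let $X$ be a topological semilattice in which all up-directed sets are bounded above. Suppose that every principal ideal $\dn a$ is absolutely $H$-closed and is a complete topological semilattice in some coarser topology $\tau_a$. Then $X$ is absolutely $H$-closed.
\end{proposition}

\begin{proof}
Every directed set $D$ has a tail in some $\dn u$, and this tail converges in $\tau_u$. As in Lemma~\ref{lem:local}, its limit is the order limit of $D$ in $X$. On $\dn u$, the shift by any $a\in X$ agrees with the $\tau_u$-continuous shift by $au$. Hence all shifts preserve order limits.

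Call a subset of $X$ $\tau^*$-closed if it contains the order limits of its directed subsets. This defines a topology, because a directed subset of $A\cup B$ has a cofinal part in $A$ or in $B$. With this topology, $X$ is a complete semitopological semilattice. Every $\tau_a$-closed subset of $\dn a$ is $\tau^*$-closed. So $x\mapsto ax$ is also continuous from $(X,\tau^*)$ to $(\dn a,\tau_a)$.

Let $h:X\to Y$ be a continuous homomorphism to a topological semilattice, and let $y\in\cl{h(X)}$. The ultrafilters on $X$ along which $h$ tends to $y$ form a nonempty compact subset of $\beta X_d$, where $X_d$ is $X$ made discrete. This subset is a subsemigroup. Indeed, given a neighbourhood $U$ of $y$, choose a neighbourhood $V$ with $V^2\subseteq U$. If $h^{-1}(V)$ belongs to both $p$ and $q$, then $h^{-1}(U)\in pq$. By the Ellis--Numakura lemma \cite[Theorem~2.5]{HS}, the subsemigroup contains an idempotent $p$. By Theorem~\ref{thm:OK}(a), $p$ converges in $\tau^*$ to some $b\in X$.

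Fix $a\in X$. The map $g(x)=(x,h(x))$ is a continuous homomorphism from $\dn a$, with its original topology, to $(\dn a,\tau_a)\times Y$. Its image is therefore closed. Along $p$, the points $g(ax)$ converge to $(ab,h(a)y)$. Hence $h(ab)=h(a)y$.

By continuity, $zh(b)=zy$ for every $z\in\cl{h(X)}$. Taking $z=y$ and then $z=h(b)$ gives $y=yh(b)=h(b)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a topological semilattice each of whose principal ideals is uniform, linear, or a $k_\omega$-space. Then $X$ is absolutely $H$-closed if and only if it is congruence-compact.
\end{theorem}

\begin{proof}
For each principal ideal, the two properties are equivalent by Theorem~\ref{thm:uniform}, Lemma~\ref{lem:S}, or Theorem~\ref{thm:komega}.

Suppose that $X$ is absolutely $H$-closed. Then so is every $\dn a$, being a continuous homomorphic image of $X$. Given an up-directed set $D$, consider
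\[
X\to\prod_{d\in D}\dn d,\qquad x\mapsto(xd)_{d\in D}.
\]
The image of the net $D$ converges to $(d)_{d\in D}$. This point thus has a preimage, which is an upper bound of $D$. By Lemma~\ref{lem:local}, $X$ is congruence-compact.

Conversely, let $X$ be congruence-compact. By Lemma~\ref{lem:local}, up-directed sets are bounded above and all principal ideals are congruence-compact, hence absolutely $H$-closed. Each of them is a complete topological semilattice in a coarser topology. In the uniform case, take its own topology. In the linear case, take the order topology, which is compact by \eqref{eq:S}. In the $k_\omega$ case, take the compact topology from Theorem~\ref{thm:komega}. Proposition~\ref{prop:glue} now applies.
\end{proof}

\section{Sharpness of the characterization}\label{sec:examples}

The first two examples lie within the scope of Theorem~\ref{thm:komega}. They show that, unlike in the uniform case, convergence conditions on chains of the kind studied in \cite{BBc} are too strong, and the target must be jointly continuous. Recall that $c$-completeness requires, among other things, that a closed upper set contain the infimum of each of its nonempty chains.

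\begin{example}
\emph{A countable locally compact semilattice can be absolutely $H$-closed without being $c$-complete.}

Let $X=(\omega+1)^2$, with $(i,k)(i',k')=(\min\{i,i'\},\max\{k,k'\})$. Refine the product topology by declaring the compact lower set $L=\{(i,k):i\le k\}$ open. The result is locally compact, and only the neighbourhoods of $b=(\omega,\omega)$ have changed. A product equals $b$ only if one factor does, and $LX\subseteq L$. Hence multiplication is continuous. The closed upper set $\{\omega\}\times\omega$ is a chain with infimum $b$, so $X$ is not $c$-complete.

Every directed set converges to its order limit, except for the infinite subsets $D$ of $\{\omega\}\times\omega$, directed downward. Suppose that such a $D$ lies in a class of a closed congruence $\theta$. For $(\omega,k),(\omega,k')\in D$ and $i<\omega$, multiplication by $(i,0)$ gives $(i,k)\mathrel\theta(i,k')$. Letting $k'\to\omega$ and then $i\to\omega$, we get $(\omega,k)\mathrel\theta b$. By Lemma~\ref{lem:order} and Theorem~\ref{thm:komega}, $X$ is absolutely $H$-closed.
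\end{example}

\begin{example}
\emph{A countable locally compact absolutely $H$-closed semilattice can have a nonclosed image in a metrizable semitopological semilattice.}

Let $M$ consist of the pairs $(F,G)$ of finite sets $F\subseteq G\subseteq\omega$, under coordinatewise union, together with a zero $0$. Put $X=M\setminus\{(\varnothing,\varnothing)\}$. Make all nonzero points of $X$ isolated, and take the sets
\[
V_n=\{0\}\cup\{(F,G)\in X:n\le\max G\notin F\}
\]
as basic neighbourhoods of $0$. These are compact subsemilattices, and $aV_n\subseteq V_n$ for fixed $a$ and all large $n$. So $X$ is a locally compact topological semilattice.

Every up-directed set has a greatest element. A down-directed set $D$ without a least element has infimum $0$, and $\up D$ contains infinitely many of the points $(\varnothing,\{n\})$, which tend to $0$. Thus \eqref{eq:S} holds, and $X$ is absolutely $H$-closed.

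Define $\varphi:M\to\{-1\}\cup(\omega+1)$ by $\varphi(0)=\omega$ and $\varphi(F,G)=\max(G\setminus F)$, with $\max\varnothing=-1$. It is continuous on $X$. Topologize $M$ by the functions $x\mapsto\varphi(xa)$, $a\in M$. These separate points. Indeed, $\varphi$ distinguishes $0$. For finite $H$ with $G\setminus\{n\}\subseteq H\not\ni n$, the choices $a=(H,H)$ and $a=(H,H\cup\{n\})$ detect whether $n\in G\setminus F$ and whether $n\in F$. So $M$ is a metrizable semitopological semilattice, and the inclusion $X\to M$ is continuous. Its image is not closed, since $(\{n\},\{n\})\to(\varnothing,\varnothing)$ in $M$.
\end{example}

The next two examples show that neither implication of Theorem~\ref{thm:main} holds for all separable metrizable semilattices.

\begin{example}
\emph{A countable metrizable semilattice can be absolutely $H$-closed without being congruence-compact.}

Let $X$ be the topological sum of the spaces $(\omega+1)^n$, $n\ge1$, with a zero $0$ adjoined. To multiply two sequences, pad the shorter with entries $\omega$ and take the coordinatewise minimum. For a sequence $s$ of length $n$, put $r(s)=|\{i<n:s_i\le n\}|$. This function is locally constant, and $r(st)\ge r(s)$. Take the clopen lower sets $\{0\}\cup\{s:r(s)\ge N\}$ as basic neighbourhoods of $0$. This gives a countable metrizable topological semilattice.

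Identify two sequences if they differ only by padding, and identify $0$ with nothing else. This is a congruence. It is closed because $r\le n$ on every sequence equivalent to one of length $n$. The sequences $(\omega,\dots,\omega)$ form a class without a least element, so $X$ is not congruence-compact.

Suppose that $h:X\to Y$ is a continuous homomorphism to a topological semilattice and $y\in\cl{h(X)}\setminus h(X)$. Separating $y$ from $h(0)$, choose a neighbourhood $U$ of $y$ and a number $N$ such that $r(s)\ge N$ implies $h(s)\notin U$. Choose an open $V\ni y$ such that every product of $N+1$ elements of $V$ lies in $U$. The sequences of bounded length, together with $0$, form compact sets. Hence the open set $h^{-1}(V)$ contains arbitrarily long sequences, and these may be chosen with finite entries. Take $N$ of them of distinct lengths, and one more whose length exceeds all their lengths and entries. Their product $s$ satisfies $r(s)\ge N$ and $h(s)\in U$, a contradiction.
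\end{example}

\begin{example}\label{ex:last}
\emph{A separable metrizable semilattice can satisfy \eqref{eq:S}, and so be congruence-compact and $s$-complete, without being absolutely $H$-closed.}

Let $B=2^{<\omega}\cup2^\omega$, where the product of two sequences is their coordinatewise minimum on the common domain. Give $B$ its usual compact topology, in which finite sequences are isolated and $x|n\to x$. It is a topological semilattice. Let $F\subseteq2^\omega$ consist of the sequences with finitely many zeros. In the semilattice $B\times\{0,1\}$, put
\[
P=F\times\{1\},\qquad Q=(2^{<\omega}\cup F)\times\{0\},\qquad Y=(B\times\{0\})\cup P.
\]
Let $\pi:Y\to B$ be the projection. Give $Y$ the topology generated by $P$, $Q$, and the sets $\pi^{-1}(O)$ for open $O\subseteq B$. It is Hausdorff, since $P\cap Q=\varnothing$. A product lies in $P$ exactly when both factors do. It lies in $Q$ exactly when one factor is a finite sequence, or one factor is in $Q$ and the other in $P\cup Q$. These conditions are open, so $Y$ is a topological semilattice. Its identity $y$ is not isolated.

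Let $X=Y\setminus\{y\}$. Refine its subspace topology by declaring open the singletons in $P\cap X$ and the convergent sequences
\[
N_x=\{(x|n,0):n\le\omega\},\qquad x\in F.
\]
Multiplication remains continuous. It is locally constant when one factor is a finite sequence, and $N_xN_z$ and $N_x\cdot(z,1)$ are contained in $N_{xz}$. The new topology has a countable clopen base, so $X$ is separable and metrizable. The inclusion $X\to Y$ is continuous and has nonclosed image.

To check \eqref{eq:S}, let $D\subseteq X$ be down-directed without a least element. Finite sequences have finite lower sets, so $\pi(D)\subseteq2^\omega$. Points of $F$ have finite upper sets, so $x=\inf\pi(D)\notin F$. The sets $\pi^{-1}(O)\cap X$ therefore form a neighbourhood base at $(x,0)$, and $D$ converges to $(x,0)=\inf D$.

Let $D$ be up-directed without a greatest element. It misses $P$, whose points have finite upper sets, and $x=\sup\pi(D)$ is an infinite sequence. Then $\sup D=(x,0)$. This is the limit of the points $(x|n,0)$, all of which lie in $\dn D$.
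\end{example}

With the subspace topology, the semilattice $X$ of Example~\ref{ex:last} is still $s$-complete and is not even $H$-closed. Banakh and Bardyla \cite{BBc} call $Y$ \emph{well-separated} if, whenever $x<z$, some neighbourhood $V$ of $z$ satisfies $x\notin\up\cl{\up\cl{\up V}}$. They proved that $s$-complete semilattices have closed images in such targets, and asked for a topological semilattice that is not well-separated. The semilattice $Y$ above is therefore such an example.

The following case remains open.

\begin{question}
Is absolute $H$-closedness equivalent to congruence-compactness for all locally compact topological semilattices, without any countability assumption?
\end{question}

\end{document}
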